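\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mca}[1]{\mathcal{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Stability of cohomologically orthogonal objects on K3 surfaces and a criterion of Faltings type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a projective K3 surface whose algebraic Mukai lattice contains no root system of type $A_2$, for instance one of Picard number one. We show that a complex on $X$ of positive Mukai square is cohomologically orthogonal to another such complex if and only if, for some Bridgeland stability condition, its Harder--Narasimhan factors have a single phase up to shifts. For a simple complex this is equivalent to semistability for some stability condition. The existence of orthogonal objects is proved on every projective K3 surface.
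\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a complex projective K3 surface and $D(X)$ its bounded derived category. Bridgeland \cite{Bri,Bri2} described a connected component $\Stab^\dagger(X)$ of the space of stability conditions on $D(X)$. Kawatani \cite{Kaw} found explicit subsets of it on which certain Gieseker stable or $\mu$-stable sheaves are stable. Behind such comparisons lies a general question: which objects of $D(X)$ are semistable for \emph{some} stability condition, and can one recognize them from the category alone?

On a curve the answer is due to Faltings \cite{Fal}. A vector bundle $E$ is semistable if and only if there is a nonzero bundle $F$ \emph{orthogonal} to it, that is, with $\Hom^n(E,F)=0$ for all $n$. Our goal is the corresponding theorem for K3 surfaces.

We call $E\in D(X)$ \emph{$\sigma$-aligned} if the phases of its Harder--Narasimhan factors for $\sigma$ are congruent modulo $\bb Z$. We call $E$ \emph{simple} if $\Hom(E,E)=\bb C$ and $\Hom^n(E,E)=0$ for $n<0$. A \emph{root} is a vector of square $-2$ in the algebraic Mukai lattice $\mca N(X)$. Consider the condition
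\begin{equation}
\la s,s'\ra\neq\pm1\quad\text{for all roots } s,s'\in\mca N(X). \tag{$*$}
\end{equation}
It holds if $X$ has Picard number one, and also in examples of higher Picard number such as the K3 cover of a very general Enriques surface (Remark \ref{examples}).

\begin{thm}\label{main}
Assume that $X$ satisfies $(*)$. For any $E\in D(X)$ with $v(E)^2>0$ the following are equivalent.

$(a)$ There is $F\in D(X)$ with $v(F)^2>0$ and $\Hom^*(E,F)=0$.

$(b)$ $E$ is $\sigma$-aligned for some $\sigma\in\Stab^\dagger(X)$.

\noindent If $E$ is simple, they are also equivalent to the following.

$(c)$ $E$ is $\sigma$-semistable for some $\sigma\in\Stab^\dagger(X)$.

\noindent The implications $(c)\Rightarrow(b)\Rightarrow(a)$ hold on every projective K3 surface.
\end{thm}

The central implication is $(a)\Rightarrow(b)$, proved in Theorem \ref{aligned}. Here $E$ and $F$ are arbitrary complexes, and no stability condition is given in advance. We find one by minimizing the mass of $E\oplus F$. Orthogonality gives an inequality between the gradients of the two masses, and at a critical point this forces the phases of $E$ to be perpendicular to those of $F$. The main difficulty is that the infimum may be reached only in a limit where spherical objects lose their mass. There we need a sharper inequality, Proposition \ref{key}. Condition $(*)$ makes these spherical objects mutually orthogonal. This is its only use, and we have not been able to remove it.

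The first application, Theorem \ref{simple}, is the implication $(a)\Rightarrow(c)$. The second is the criterion itself. For this we construct, in Theorem \ref{exist}, a common orthogonal to any finite set of stable objects of the same phase, on any projective K3 surface.

We finally discuss earlier work. \'Alvarez-C\'onsul and King \cite{AK} characterized Gieseker semistability by orthogonality to complexes of a prescribed form. Hein and Ploog \cite{HP} turned cohomological conditions into a notion of stability for complexes. Coskun, Nuer and Yoshioka \cite{CNY} studied the cohomology of a general stable sheaf on a K3 surface. Our basic inequality is a weighted form of the cancellation behind Mukai's lemma \cite[Lemma 2.7]{HMS}. The idea of deforming a stability condition so as to simplify a given object appears in Bayer and Bridgeland \cite{BB}, and limits with massless objects are studied in \cite{BPPW}. Fan, Lee and Li \cite{FLL} use mass functions near the root hyperplanes, and announce the contractibility of $\Stab^\dagger(X)$; see also Ouchi \cite{Ou}. We do not use the results of these last two papers.

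\section{Review of stability conditions and moduli spaces}

The lattice $\mca N(X)$ is even of signature $(2,\rho)$, where $\rho$ is the Picard number. We have $\chi(E,F)=-\la v(E),v(F)\ra$, and we extend both forms $\bb C$-bilinearly. By Serre duality orthogonality is a symmetric relation.

Let $\sigma=(Z,\mca P)\in\Stab^\dagger(X)$. We write $Z=\la\Omega,-\ra$ and $\Omega=a+ib$ with $a,b\in\mca N(X)_{\bb R}$. The vectors $\Omega$ for which $a,b$ span a positive definite plane form two connected components. By \cite[Theorem 1.1]{Bri2}, the map $\sigma\mapsto\Omega$ is a covering onto the complement of the root hyperplanes $s^\perp$ in one of them.

We call $\Omega$ and $\sigma$ \emph{normalized} if $a,b$ are orthonormal. This can always be arranged by the action of $\widetilde{GL}{}^+(2,\bb R)$. For normalized $\Omega$ we have $u^2\le|Z(u)|^2$ for real $u$, and $2|Z(u)|^2-u^2$ is a positive definite quadratic form.

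The \emph{stable factors} of $E$ are the Jordan--H\"older factors of its Harder--Narasimhan (HN) factors. Their Mukai vectors have square at least $-2$. The \emph{mass} $m_\sigma(E)$ is the sum of the numbers $|Z(M)|$ over the stable factors $M$. Stability of an object is an open condition on $\sigma$, and semistability is a closed one. The largest and smallest phases of an object vary continuously with $\sigma$, uniformly in the object.

\begin{thm}[\cite{Tod,BLMNPS,MYY,BM1}]\label{moduli}
Let $\sigma\in\Stab^\dagger(X)$ and $u=nu_0$, where $u_0$ is primitive, $u_0^2\ge-2$ and $n>0$.

$(1)$ The objects of class $u$ with all phases in a given interval of length less than one form an open substack of finite type in the stack of complexes without negative self-extensions. Semistable objects of class $u$ exist.

$(2)$ Suppose that $\sigma$ lies on no wall for $u$. The stack of semistable objects of class $u$ and fixed phase has dimension $u^2+1$, $n$ or $-n^2$, according as $u_0^2$ is positive, zero or $-2$. If $u^2>0$, the moduli space $M_\sigma(u)$ is irreducible and contains stable objects.
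\end{thm}

\begin{thm}[{\cite[Section 8]{BM2}}]\label{FM}
Let $\mca H\subset\mca N(X)$ be a primitive sublattice of signature $(1,1)$ containing a nonzero isotropic vector. Let $\sigma$ be very general among the stability conditions with $b\perp\mca H$. Then there are a twisted K3 surface $(Y,\alpha)$ and an equivalence $D(Y,\alpha)\cong D(X)$ under which all skyscraper sheaves $\mca O_y$ are $\sigma$-stable of phase $1$, with class in $\mca H$.
\end{thm}

The stability of all $\mca O_y$ is an open condition. When they are stable of phase $1$, the vector $b$ has the form $(0,\omega,*)$ on $Y$ with $\omega$ ample, and torsion sheaves lie in $\mca P((0,1])$. The other stable objects of phase $1$ are the shifts $V[1]$ of $\mu_\omega$-stable twisted vector bundles of one fixed slope. See \cite[Section 10]{Bri2}, \cite[Proposition 4.6]{Kaw}, and \cite{HMS} for the twisted setting.

\begin{rmk}\label{examples}
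Two roots $(r,\delta,s)$ and $(r',\delta',s')$ of positive rank have Euler pairing
\[
\frac r{r'}+\frac{r'}r+\frac{rr'}2\Bigl(\frac\delta r-\frac{\delta'}{r'}\Bigr)^2 .
\]
If $\rho=1$ this is at least $2$ and there is no root of rank zero, so $(*)$ holds. It also holds if $\delta^2\in4\bb Z$ for all $\delta\in\mathrm{NS}(X)$. Indeed $r$ and $s$ are then odd for every root, so any two roots have even product.
\end{rmk}

\section{Morphisms between filtered objects}\label{filtered}

In this section we turn orthogonality into an inequality.

A \emph{labelled object} is an object $E$ with a filtration whose factors $E_1,\dots,E_l$, starting with the subobject, carry real labels $\phi(E_1)>\dots>\phi(E_l)$. We consider finitely many labelled objects at a time, and assume that any two factors $M,M'$ of them satisfy
\begin{equation}\label{vanish}
\Hom^n(M,M')=0\quad\text{unless}\quad 0\le n+\phi(M')-\phi(M)\le2 .
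\end{equation}
By Serre duality, HN filtrations labelled by their phases have this property. Put
\[
W(E)=\sum_j e^{-i\pi\phi(E_j)}v(E_j)\in\mca N(X)_{\bb C}.
\]

We represent each factor by a bounded complex of vector bundles, and $E$ by a twisted complex in the Dolbeault enhancement. Then $\Hom^*(E,F)$ is the cohomology of a complex
\[
C(E,F)=\bigoplus_{i,j}C(E_i,F_j)
\]
with differential $D$. We give $C(E_i,F_j)$ the \emph{weight} $\phi(F_j)-\phi(E_i)$. The summands of weight greater than $\gamma$ form a subcomplex $C^{>\gamma}$. The associated graded complex has cohomology $\bigoplus\Hom^*(E_i,F_j)$, and composition adds weights.

Integrating the supertrace against a holomorphic $2$-form gives a map $\tr:C(E,E)\to\bb C$ of degree $-2$. It is graded cyclic, it vanishes on exact elements and on the summands of nonzero weight, and it induces Serre duality on the factors.

By the normal form for filtered complexes of vector spaces (see \cite{Bar}), there are elements of $C(E,F)$, which we call \emph{generators}, with the following properties. Their terms of lowest weight give a basis of $\bigoplus\Hom^*(E_i,F_j)$. Some generators, the \emph{survivors}, are cocycles forming a basis of $\Hom^*(E,F)$. The others come in pairs $e,De$, where $De$ has larger lowest weight than $e$.

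The \emph{level} $t(e)$ of a generator is its degree plus its lowest weight. It lies in $[0,2]$ by \eqref{vanish}. So a pair has levels $t(e)=c$ and $t(De)=1+c'$ with $0\le c<c'\le1$. We call the interval $[c,c']$ a \emph{bar}, and $e$ its \emph{source}, and put $\ell(e)=c'-c$. For a survivor we put $\ell(e)=\infty$. By definition,
\begin{equation}\label{sum}
\chi\bigl(W(E),\overline{W(F)}\bigr)=\sum_{\text{generators }e}e^{i\pi t(e)} .
\end{equation}
The trace identifies $C(F,E)$ with the shifted dual of $C(E,F)$, up to filtered quasi-isomorphism. Thus a survivor of level $t$ corresponds to one of level $2-t$, and a bar $[c,c']$ to a bar $[1-c',1-c]$.

For $x\in(0,1)$ not congruent to a weight modulo $\bb Z$, put
\[
H_x(E,F)=\bigoplus_{n\in\bb Z}H^n\bigl(C(E,F)/C^{>x-n}\bigr).
\]
The normal form gives
\begin{equation}\label{dimH}
\dim H_x(E,F)=\#\{\text{survivors of level}<x\}+\#\{\text{bars containing }x\}.
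\end{equation}

\begin{lem}\label{basic}
Suppose that $E$ and $F$ are orthogonal.

$(1)$ The pairing $(f,g)\mapsto\tr(g\circ Df)$ between $H_x(E,F)$ and $H_{1-x}(F,E)$ is perfect.

$(2)$ We have
\[
\re\chi\bigl(W(E),\overline{W(F)}\bigr)=\pi\int_0^1\sin(\pi x)\dim H_x(E,F)\,dx\ \ge0 .
\]
\end{lem}

\begin{proof}
As $C(E,F)$ is acyclic, $D$ identifies $H^n(C/C^{>x-n})$ with $H^{n+1}(C^{>x-n})$. The trace makes the latter dual to $H^{1-n}(C(F,E)/C^{>n-x})$, since it is a perfect pairing on the graded cohomology. This proves $(1)$. There are no survivors, and a bar $[c,c']$ contributes $\cos\pi c-\cos\pi c'$ to the real part of \eqref{sum}. This proves $(2)$.
\end{proof}

Suppose that $\Omega$ is normalized and that $Z(M)\in\bb R_{\ge0}e^{i\pi\phi(M)}$ for every factor $M$. Write $W^+$ for the orthogonal projection of $W$ to $\bb Ca+\bb Cb$. Then
\begin{equation}\label{plus}
\re\bigl\la W^+(E),\overline{W^+(F)}\bigr\ra=\sum_{i,j}|Z(E_i)||Z(F_j)|\cos^2\pi\bigl(\phi(E_i)-\phi(F_j)\bigr).
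\end{equation}

\begin{cor}\label{easy}
Let $\sigma$ be normalized, and let $M$ be $\sigma$-semistable of phase $1$ with $v(M)\in\bb Ra$. Then every object orthogonal to $M$ has all its phases in $\frac12+\bb Z$.
\end{cor}

\begin{proof}
We have $W(M)=W^+(M)$. So the sum \eqref{plus} is at most $0$ by Lemma \ref{basic}.
\end{proof}

\section{Stability conditions near the root hyperplanes}\label{boundary}

From here until the end of Section \ref{first} we assume $(*)$. The goal of this section is to describe masses to first order near a normalized vector $\Omega_0=a+ib$ in the closure of the image of $\Stab^\dagger(X)$.

Put $Z_0=\la\Omega_0,-\ra$. The roots killed by $Z_0$ lie in a negative definite space. By $(*)$ they are $\pm s_1,\dots,\pm s_r$ with the $s_k$ mutually orthogonal. We allow $r=0$. Call a stable object \emph{light} if its class is one of these, and \emph{heavy} otherwise. There is a constant $c>0$ with $|Z_0(u)|\ge c\|u\|$ for all nonzero $u\neq\pm s_k$ such that $u^2\ge-2$. We call these classes heavy too.

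Write the central charges near $\Omega_0$ as
\begin{equation}\label{coord}
\Omega=\Omega'-\frac12\sum_k\epsilon_ke^{i\pi\psi_k}s_k,\qquad \Omega'\perp s_1,\dots,s_r,
\end{equation}
so that $Z(s_k)=\epsilon_ke^{i\pi\psi_k}$. Here $\Omega'$ lies in a small ball, $0<\epsilon_k<\epsilon_0$, and $\psi=(\psi_k)\in\bb R^r$.

Fix $R>0$. Choose $0<\eta<1/12$ so that, on the finitely many heavy classes with $|Z_0|\le2R$, any two distinct arguments of $Z_0$ differ by more than $4\pi\eta$. Take the ball and $\epsilon_0$ so small that $|Z-Z_0|<\sin(\pi\eta)|Z_0|$ on all heavy classes. The parameter space in \eqref{coord} is simply connected. Hence any stability condition over it extends to a continuous family $\mca U$ of stability conditions with these parameters. We fix such a family.

A heavy stable object $M$ has a \emph{limit phase}: the number $\phi$ within $\eta$ of its phase such that $Z_0(M)\in\bb R_{>0}e^{i\pi\phi}$. The difference between the two tends to $0$ uniformly as $\Omega\to\Omega_0$. For $G\in D(X)$ let $m_0(G)$ be the sum of $|Z_0(M)|$ over its heavy stable factors.

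\begin{lem}\label{const}
$(1)$ If $m_0(G)\le R$ at one point of $\mca U$, then $m_0(G)$ and the set of limit phases of the heavy stable factors of $G$ are constant on $\mca U$.

$(2)$ There are mutually orthogonal spherical objects $S_1,\dots,S_r$ such that $S_k$ has class $s_k$ and is stable of phase $\psi_k$ throughout $\mca U$. Their shifts are the only light objects.
\end{lem}

\begin{proof}
$(1)$ Let $\sigma\in\mca U$, and let $\tau$ be close to $\sigma$. The $\tau$-HN filtration of $G$ refines its $\sigma$-HN filtration. Let $A$ be a $\sigma$-HN factor. The heavy stable factors of $A$, for either $\sigma$ or $\tau$, have limit phases within $2\eta$ of the phase of $A$, and their values of $Z_0$ add up to $Z_0(A)$. So both values of $m_0(A)$ lie between $|Z_0(A)|$ and $2|Z_0(A)|$.

If $m_0(G)\le R$ at $\sigma$ or at $\tau$, all these factors satisfy $|Z_0|\le2R$. By the choice of $\eta$ they have the same limit phase, and both values of $m_0(A)$ equal $|Z_0(A)|$. Thus the locus where the data take their given value is open and closed.

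$(2)$ A semistable object of class $s_k$ exists by Theorem \ref{moduli}. It has no heavy factor, since $Z_0(s_k)=0$. Its stable factors have classes $\pm s_l$, with only one sign for each $l$, so it is stable. Hence its stability is an open and closed condition on $\mca U$. Two stable objects of class $s_k$ and equal phase are isomorphic, because $\chi(s_k,s_k)=2$. Finally, at a point with $\psi_k=\psi_l$ and $k\neq l$, the space $\Hom^*(S_k,S_l)$ is concentrated in degree $1$. It vanishes because $\chi(s_k,s_l)=0$.
\end{proof}

Fix a set $\Phi\subset\bb R$ which is a finite union of cosets of $\bb Z$. For the rest of this section, $G$ denotes an object with $m_0(G)\le R$ and with limit phases in $\Phi$. We always take $\Omega$ sufficiently close to $\Omega_0$.

Let $\theta\notin\Phi$, and suppose that no $\psi_k$ lies in $\theta+\bb Z$. Then $G$ has no HN factor with phase in $\theta+\bb Z$. Therefore the truncations of $G$ at these phases are unchanged as long as no $\psi_k$ meets $\theta+\bb Z$. The same holds for the direct sum $Y_\theta(G)$ of the cohomology objects of $G$ in the heart $\mca P((\theta-1,\theta])$.

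Label the heavy stable factors of $G$ by their limit phases and the light ones by their phases. Collecting the HN factors with equal label makes $G$ a labelled object, and \eqref{vanish} holds. This filtration depends only on $\psi$. Let $W_\psi(G)$ be the associated vector, and put
\[
z_k^G=e^{-i\pi\psi_k}\chi\bigl(s_k,\overline{W_\psi(G)}\bigr),\qquad h_k^G=\re z_k^G .
\]
For $\psi_k\notin\Phi$, let $n_k^G$ be the number of stable factors of $G$ which are shifts of $S_k$.

\begin{lem}\label{ode}
The quantities $z=z_k^G$, $h=h_k^G$ and $n=n_k^G$ depend only on $\psi_k$, and have the following properties.

$(1)$ $z$ is continuous on $\bb R$, $h'=\pi\im z$, and
\begin{equation}\label{duhamel}
h(\psi_k+c)=\re\bigl(e^{-i\pi c}z(\psi_k)\bigr)+2\pi\int_0^c\sin\pi(c-y)\;n(\psi_k+y)\,dy .
\end{equation}
If $h\ge0$, then $h$ attains a minimum on each coset of $\bb Z$.

$(2)$ If $\theta-1<\psi_k<\theta$, then $n(\theta)=\hom(S_k,Y_\theta(G))$ and $n(\theta-1)=\hom(Y_\theta(G),S_k)$. Equivalently, for all but finitely many $x\in(0,1)$,
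\[
n(\psi_k+x)=\dim H_x(S_k,G),\qquad n(\psi_k+x-1)=\dim H_{1-x}(G,S_k).
\]

$(3)$ Shift all $S_l$ into $\mca P((\theta-1,\theta])$, and put $Y=Y_\theta(G)$. In this heart, the map $\bigoplus_l\Hom(S_l,Y)\otimes S_l\to Y$ is injective and the map $Y\to\bigoplus_l\Hom(Y,S_l)^*\otimes S_l$ is surjective.
\end{lem}

\begin{proof}
When $\psi_l$ crosses $\theta+\bb Z$, the class of the truncation at $\theta$ changes by a multiple of $s_l$. For $l\ne k$ its product with $s_k$ is unchanged. These products determine $z$ and $n$.

$(1)$ For $\psi'$ near $\psi$, the filtration for $\psi'$ refines that for $\psi$, with nearby labels. Only finitely many classes occur, because the heavy stable factors have finitely many possible classes and multiplicities, and these determine the light multiplicities. Hence $z$ is continuous.

On each component of $\bb R\setminus\Phi$ we have $z=2n+\zeta e^{-i\pi\psi_k}$ with $n$ and $\zeta$ constant. The number $\zeta$ comes from the heavy factors and belongs to a finite set. It follows that $h'=\pi\im z$ everywhere and that $h''+\pi^2h=2\pi^2n$ off $\Phi$. This gives \eqref{duhamel}. It also shows that the values of $h$ on a coset of $\bb Z$ lie in finitely many cosets of $\bb Z$.

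$(2)$ Increase $\psi_k$ until it is just below $\theta$. This does not change $Y_\theta(G)$, whose first HN factor is now $S_k^{\oplus n(\theta)}$ (or which has only smaller phases, if $n(\theta)=0$). This gives the first formula. For the second, decrease $\psi_k$ until it is just above $\theta-1$. For $\theta=\psi_k+x$ the two Hom spaces are $H_x(S_k,G)$ and $H_{1-x}(G,S_k)$ by definition.

$(3)$ Move all $S_l$ to a common phase just below $\theta$. The first map is then a step of the HN filtration, so its cone has phases in $(\theta-1,\theta)$. This remains true when we move back, since no factor of the cone can reach a phase in $\theta+\bb Z$. So the map is injective. The second statement is dual.
\end{proof}

Let $Q\subset\mca N(X)_{\bb R}$ be the orthogonal complement of $a,b,s_1,\dots,s_r$. It is negative definite. We write $W^-$ for the projection of $W$ to $Q_{\bb C}$. Neither $W^+(G)$ nor $W^-(G)$ depends on $\psi$, since the classes of truncations change only by multiples of the $s_k$.

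Take $\xi\in Q_{\bb C}$, numbers $c_k>0$, and a small parameter $t>0$. Put $\Omega'=\Omega_0+t\xi$ and $\epsilon_k=tc_k$ in \eqref{coord}. A heavy factor $M$ of label $\phi$ satisfies $|Z(M)|=\re(e^{-i\pi\phi}Z(M))+O(t^2)$, and for a light factor this holds exactly. Hence
\begin{equation}\label{mass}
m_\sigma(G)=m_0(G)+t\Bigl(\re\la\xi,W^-(G)\ra+\frac12\sum_kc_kh_k^G(\psi_k)\Bigr)+O(t^2).
\end{equation}
This $\Omega$ is normalized up to $O(t^2)$. So \eqref{mass} remains true after $\sigma$ is normalized.

\section{Stability of orthogonal objects}

The goal of this section is Theorem \ref{aligned}. Keeping the notation of Section \ref{boundary}, we first show that the inequality of Lemma \ref{basic} survives the removal of the components along the $s_k$.

\begin{prop}\label{key}
Let $E$ and $F$ be orthogonal, with $m_0(E\oplus F)\le R$. Assume that $h_k^E+h_k^F\ge0$ on $\bb R$ for every $k$. Then
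\begin{equation}\label{keyineq}
\re\bigl\la W^+(E),\overline{W^+(F)}\bigr\ra+\re\bigl\la W^-(E),\overline{W^-(F)}\bigr\ra\le0 .
\end{equation}
The inequality is strict unless $h_k^F\ge0$ for every $k$.
\end{prop}

\begin{proof}
Let $\Phi$ contain the limit phases of $E$ and $F$. Since $\chi(s_k,s_k)=2$, the assertion is that
\begin{equation}\label{goal}
\re\chi\bigl(W_\psi(E),\overline{W_\psi(F)}\bigr)\ge\frac12\sum_k\re\bigl(\overline{z_k^E}z_k^F\bigr)
\end{equation}
for one choice of $\psi$.

\medskip
\emph{Step 1: the choice of $\psi$.}
Let $K$ be the set of $k$ with $h_k^F\ge0$ on $\bb R$. Fix $\psi_*\notin\Phi$. For $k\in K$, choose $\psi_k$ minimizing $h_k^F$ on $\psi_*+\bb Z$. We shift these $S_k$ so that they all have label $\psi_*$. This does not affect levels.

Let $k\notin K$. By \eqref{duhamel} we have $h_k^F(y)+h_k^F(y+1)\ge0$ for all $y$. So $h_k^F$ has a negative local minimum. At that point $z_k^F$ is real and negative, while $\re z_k^E\ge-h_k^F>0$. Taking $\psi_k\notin\Phi$ close to it, we make the $k$-th term on the right of \eqref{goal} negative.

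It now suffices to prove \eqref{goal} with the sum restricted to $K$.

\medskip
\emph{Step 2: classes which factor through light objects.}
Let $k\in K$. Let $u\in C(E,S_k)$ and $w\in C(S_k,F)$ each be a survivor or a source. If
\begin{equation}\label{alive}
t(u)+t(w)<x<t(u)+t(w)+\min\{\ell(u),\ell(w)\},\qquad x<1,
\end{equation}
then the composition $wu$ defines a class in $H_x(E,F)$. We claim that these classes, for all $k\in K$ together, are linearly independent.

After shifts, the lowest terms of $u$ and $w$ are morphisms $E_i\to S_k\to F_j$. The labels of these three objects lie in an interval of length less than one, hence in some $(\theta-1,\theta)$. By Lemma \ref{ode}$(3)$, composition
\[
\bigoplus_{k\in K}\Hom(E_i,S_k)\otimes\Hom(S_k,F_j)\longrightarrow\Hom(E_i,F_j)
\]
is injective. So the lowest terms of the products are independent. The graded cohomology of $C/C^{>x-n}$ vanishes in degrees below $n$ by \eqref{vanish}, and the claim follows.

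Let $L_x\subset H_x(E,F)$ be the span of these classes. In the same way the products $u'w'$, with $w'\in C(F,S_l)$, $u'\in C(S_l,E)$ and $l\in K$, span a subspace $L'_x\subset H_x(F,E)$.

If $u$ and $w$ are both survivors, then $wu$ is exact, so \eqref{alive} never holds. The same applies to $u'$ and $w'$. Hence, if $C(S_k,E)$ has a survivor of level $\lambda$ and $C(S_k,F)$ has one of level $\mu$, then
\begin{equation}\label{close}
|\lambda-\mu|\le1 .
\end{equation}

\medskip
\emph{Step 3: vanishing of the pairing.}
Let $L_x^\circ\subset L_x$ be spanned by the products in which $u$ is a survivor of positive level. We show that $L_x^\circ$ annihilates $L'_{1-x}$ under the pairing of Lemma \ref{basic}. As $Du=0$,
\[
\tr\bigl(u'w'\circ D(wu)\bigr)=\pm\tr\bigl((w'\circ Dw)\circ(uu')\bigr).
\]
This vanishes unless $\deg(uu')+\deg(w'w)=1$. The complexes $C(S_k,S_l)$ and $C(S_l,S_k)$ have only weight $0$. If $\deg(uu')\le0$, then $uu'$ has weight at least $t(u)+t(u')>0$, so $uu'=0$. Otherwise $\deg(w'w)\le0$. Then $w'\circ Dw$ has weight greater than $t(w)+t(w')\ge0$, so it is zero.

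Similarly, let $L'^\circ_x\subset L'_x$ be spanned by the products in which $u'$ is a survivor of positive level. Since $\tr(g\circ Df)=\pm\tr(Dg\circ f)$, the same argument shows that $L'^\circ_{1-x}$ annihilates $L_x$. Averaging the two resulting bounds, we obtain
\begin{equation}\label{count}
\dim H_x(E,F)\ge\frac12\bigl(\dim L_x+\dim L_x^\circ+\dim L'_{1-x}+\dim L'^\circ_{1-x}\bigr).
\end{equation}

\medskip
\emph{Step 4: integration.}
Fix $k\in K$. By a \emph{piece} we mean a survivor or a bar. Put $z_A=e^{i\pi\lambda}$ for a survivor $A$ of level $\lambda$, and $z_A=e^{i\pi c}-e^{i\pi c'}$ for a bar $A=[c,c']$. By \eqref{sum}, $z_k^E$ is the sum of the $z_A$ over the pieces $A$ of $C(S_k,E)$. Likewise $z_k^F$ is the sum of the $z_B$ over the pieces $B$ of $C(S_k,F)$.

By duality, a pair $(A,B)$ determines one product $wu$ and one product $u'w'$. Let $I(A,B)$ be the sum, over these two products, of the integral of $\pi\sin\pi x$ over the range \eqref{alive}. Put $\varepsilon_A=1$ if $A$ is a survivor with level in $(0,2)$, and $\varepsilon_A=\frac12$ otherwise. By Lemma \ref{basic}$(2)$ and \eqref{count}, it remains to show that
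\begin{equation}\label{last}
\sum_{A,B}\Delta(A,B)\ge0,\quad\text{where}\quad\Delta(A,B)=2\varepsilon_AI(A,B)-\re(\overline{z_A}z_B).
\end{equation}

Let $A=[c,c']$ and $B=[d,d']$ be bars. Let $y_1\le y_2$ be the two numbers $c-d$ and $c'-d'$. Put $g(y)=\cos(\pi\max\{y,0\})$, a nonincreasing function on $[-1,1]$. Then
\begin{align*}
I(A,B)&=g(y_2)-g(c'-d)+g(-y_1)-g(d'-c),\\
\re(\overline{z_A}z_B)&=\cos\pi y_1+\cos\pi y_2-\cos\pi(c'-d)-\cos\pi(d'-c).
\end{align*}
As $\cos\pi y=g(y)+g(-y)-1$, we get
\[
\Delta(A,B)=\bigl(g(c-d')-g(y_1)\bigr)+\bigl(g(d-c')-g(-y_2)\bigr)\ge0 .
\]

Let $A$ be a survivor of level $\lambda$ and $B$ a bar. Then
\[
I(A,B)=\pi\int_B\max\{\sin\pi(y-\lambda),0\}\,dy,\qquad
\re(\overline{z_A}z_B)=\pi\int_B\sin\pi(y-\lambda)\,dy .
\]
So $\Delta(A,B)\ge0$, and $\Delta(A,B)=\pi\int_B|\sin\pi(y-\lambda)|\,dy$ if $0<\lambda<2$. The same formulas with the roles exchanged give $\Delta(A,B)\ge0$ when $A$ is a bar and $B$ is a survivor.

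Finally, for two survivors of levels $\lambda$ and $\mu$ we have $\Delta(A,B)=-\cos\pi(\lambda-\mu)$ by \eqref{close}.

Thus it suffices to prove $\sum_B\Delta(A,B)\ge0$ when $A$ is a survivor, say of level $\lambda$. Put
\[
P(\lambda)=-\sum_\mu\cos\pi(\lambda-\mu),\qquad J(\lambda)=\pi\sum_B\int_B|\sin\pi(y-\lambda)|\,dy,
\]
where the sums run over the survivors and the bars of $C(S_k,F)$ respectively. Let $N(x)$ be the number of these bars which contain $x$. By Lemma \ref{ode}$(2)$ and \eqref{dimH},
\begin{align*}
n_k^F(\psi_k+x)&=N(x)+\#\{\mu<x\},\\
n_k^F(\psi_k+x-1)&=N(x)+\#\{\mu>x+1\}.
\end{align*}
Insert this in \eqref{duhamel} with $c=\lambda-1$. By \eqref{close} the survivors do not contribute to the integral, and we find
\[
h_k^F(\psi_k+\lambda-1)=P(\lambda)+J(\lambda).
\]
If $0<\lambda<2$, the right side equals $\sum_B\Delta(A,B)$, and it is nonnegative because $k\in K$.

If $\lambda=0$ or $2$, then $J(\lambda)=J(1)$ and $P(\lambda)=-P(1)$. Also $h_k^F(\psi_k)=P(1)+J(1)$. By the choice of $\psi_k$,
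\[
2P(\lambda)=h_k^F(\psi_k+\lambda-1)-h_k^F(\psi_k)\ge0 .
\]
So $\sum_B\Delta(A,B)\ge P(\lambda)\ge0$. This proves \eqref{last}.
\end{proof}

\begin{thm}\label{aligned}
Assume that $X$ satisfies $(*)$. Let $E,F\in D(X)$ be orthogonal, with $v(E)^2>0$ and $v(F)^2>0$. Then each of $E$ and $F$ is aligned for some stability condition in $\Stab^\dagger(X)$.

More precisely, there are $\Omega_0$ and a family $\mca U$ as in Section \ref{boundary} such that

$(1)$ the limit phases of $E$ lie in $\bb Z$, and those of $F$ lie in $\frac12+\bb Z$;

$(2)$ $W^-(E)=W^-(F)=0$;

$(3)$ $h_k^E\ge0$ and $h_k^F\ge0$ for all $k$.
\end{thm}

\begin{proof}
Let $m$ be the infimum of $m_\sigma(E\oplus F)$ over normalized $\sigma\in\Stab^\dagger(X)$, and let $(\sigma_n)$ be a minimizing sequence. The central charges of $E$ and $F$ are bounded along it. Since $v(E)$ and $v(F)$ are orthogonal, they span a positive definite plane, whose complement is negative definite. A vector of square $1$ with bounded projection to this plane is bounded. So we may assume that the central charges of $\sigma_n$ converge to a normalized $\Omega_0$.

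Apply Section \ref{boundary} with $R=m+1$. At $\sigma_n$ we have $m_0(E\oplus F)\le m+o(1)$. The possible values of $m_0$ below $R$ form a finite set, so $m_0(E\oplus F)\le m$ for some large $n$. Let $\mca U$ be the family through this $\sigma_n$.

By \eqref{mass} and the definition of $m$, we have $m_0(E\oplus F)=m$, and the coefficient of $t$ is nonnegative for all $\xi$, $c_k$ and $\psi$. Hence
\[
W^-(E)+W^-(F)=0,\qquad h_k^E+h_k^F\ge0 .
\]
So Proposition \ref{key} applies. The first term of \eqref{keyineq} is nonnegative by \eqref{plus}. The second equals $-\la W^-(E),\overline{W^-(E)}\ra$, which is nonnegative because $Q$ is negative definite. Therefore both terms vanish. This gives $(2)$. It also gives $(3)$, by the last sentence of Proposition \ref{key} and symmetry.

Both $E$ and $F$ have heavy factors, since $Z_0$ does not vanish on a class of positive square. By \eqref{plus}, each limit phase of $E$ differs from each limit phase of $F$ by an element of $\frac12+\bb Z$. After a rotation we obtain $(1)$.

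Finally take $\Omega'=\Omega_0$ and $\psi\in\bb Z^r$ in \eqref{coord}. Then $\im Z=\im Z_0$, so all stable factors of $E$, heavy or light, have integral phase. Thus $E$ is aligned. For $F$ take all $\psi_k$ in $\frac12+\bb Z$.
\end{proof}

\begin{rmk}
One cannot weaken $v(F)^2>0$ to $F\ne0$. For an ample curve $C$, the object $E=\mca O_C\oplus\mca O_y$ has positive square and is orthogonal to a general skyscraper sheaf. It is never aligned. Otherwise a space of signature $(1,\rho)$ would contain the positive vector $v(\mca O_C)$ and the isotropic vector $v(\mca O_y)$ orthogonal to it.
\end{rmk}

\section{First application}\label{first}

The goal of this section is to remove the shifts from Theorem \ref{aligned} for simple objects.

\begin{thm}\label{simple}
In the situation of Theorem \ref{aligned}, suppose that $E$ is simple. Then $E$ is $\sigma$-semistable for some $\sigma\in\Stab^\dagger(X)$.
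\end{thm}

\begin{proof}
Take $\sigma\in\mca U$ with $\Omega'=\Omega_0$, with small $\epsilon_k$, and with each $\psi_k$ minimizing $h_k^E$ on $\bb Z$. The HN factors of $E$ have the form $H^j[-j]$ with $H^j\in\mca P(0)$. Put $H=\bigoplus_jH^j$, so that $W(E)=v(H)$. Shift each $S_k$ into $\mca P(0)$, and put
\[
p_k=\hom(S_k,H),\qquad q_k=\hom(H,S_k),\qquad\chi_k=\chi(S_k,H)=h_k^E(\psi_k).
\]
By Lemma \ref{ode} we have $h_k^E(\psi_k+1)=4p_k-\chi_k$ and $h_k^E(\psi_k-1)=4q_k-\chi_k$. Theorem \ref{aligned}$(3)$ and the choice of $\psi_k$ give
\begin{equation}\label{pq}
0\le\chi_k\le2\min\{p_k,q_k\}.
\end{equation}
Since $W^-(E)=0$, we also have $v(H)^2=m_0(E)^2-\frac12\sum_k\chi_k^2$.

Let $\nu\ge1$ be the number of $H^j$ which have a heavy factor. The $S_k$ are simple objects of the abelian category $\mca P(0)$. So the endomorphisms of $H$ which factor through sums of the $S_k$ form a space of dimension $\sum p_kq_k$. The identities of those $\nu$ summands are independent modulo this space. Hence
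\[
\hom(H,H)\ge\nu+\sum_kp_kq_k .
\]

The complex $C(E,E)$ has $v(E)^2+4$ survivors, and all its levels are $0$, $1$ or $2$. Every generator of level $1$ is a survivor. Let $d\ge1$ be the number of survivors of level $0$. It is the dimension of the image of $\Hom^*(E,E)\to\Hom(H,H)$. By duality there are $d$ survivors of level $2$, so $\hom^1(H,H)=v(E)^2+4-2d$.

Combining these facts with $v(H)^2=\hom^1(H,H)-2\hom(H,H)$, we get
\[
v(E)^2\le|Z_0(E)|^2\le m_0(E)^2\le v(E)^2+4-2d-2\nu-\frac12\sum_k(4p_kq_k-\chi_k^2).
\]
By \eqref{pq} this forces $d=\nu=1$ and $\chi_k^2=4p_kq_k$ for all $k$.

Suppose that $E$ is not semistable. As $\nu=1$, its first or its last HN factor has no heavy factor. So it has a shift of some $S_k$ as a direct summand. Then $p_k,q_k>0$, and \eqref{pq} gives $p_k=q_k$. This summand also gives a survivor of level $0$ or $2$ in $C(S_k,E)$.

That complex has $p_k$ generators of level $0$ and $q_k$ of level $2$, and each bar uses one of each kind. Hence it has survivors of both levels. So there are morphisms $E\to S_k[-i]$ and $S_k[-j]\to E$ which are nonzero on $H^i$ and into $H^j$ respectively. Their composition $E\to E[j-i]$ induces a surjection $H^i\to S_k$ followed by an injection $S_k\to H^j$. This endomorphism of $H$ is nonzero and is not a multiple of the identity. This contradicts $d=1$.
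\end{proof}

\section{Second application}

The goal of this section is to complete the criterion by constructing orthogonal objects. Condition $(*)$ is not needed for the construction.

\begin{lem}\label{curve}
Let $\sigma$ be normalized, and let $M$ be $\sigma$-stable of phase $1$. Arbitrarily close to $\sigma$ there is a normalized $\sigma'$, with central charge $a'+ib'$, for which some $\sigma'$-semistable object $F'$ of phase $\frac12$ with $v(F')\in\bb R_{>0}b'$ is orthogonal to $M$.
\end{lem}

\begin{proof}
The space $b^\perp$ has signature $(1,\rho)$, so it contains an isotropic vector not orthogonal to $v(M)$. Rational isotropic lines are dense among the real ones in $\mca N(X)_{\bb R}$. So after a small deformation, $b$ is a very general vector orthogonal to $v(M)$ and to a rational isotropic vector $\delta$ with $\la\delta,v(M)\ra\ne0$. The object $M$ remains stable of phase $1$.

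Apply Theorem \ref{FM} to the saturation $\mca H$ of $\bb Zv(M)+\bb Z\delta$, and work on $(Y,\alpha)$. By a further small deformation keeping $b\perp\mca H$, we reach a normalized $\sigma'$ for which $a'$ and $b'$ are multiples of rational vectors. The objects $M$ and $\mca O_y$ are still stable of phase $1$.

Choose a $\sigma'$-semistable $M'$ of phase $1$ with $v(M')\in\bb Ra'$. The direct sum of the stable factors of $M\oplus M'$ is $V[1]\oplus T$. Here $T$ has finite support and $V$ is a $\mu_\omega$-semistable twisted bundle. We have $V\neq0$ because $v(M')^2>0$.

The bundle $\mca End(V)$ is $\mu_\omega$-semistable, as one sees on a finite cover which trivializes $\alpha$. By the theorem of Mehta and Ramanathan \cite[Theorem 7.2.1]{HL}, its restriction to a general smooth curve $C$ in a large multiple of $\omega$ is semistable. We take $C$ disjoint from the support of $T$. The class $\alpha$ is trivial on $C$, and $V|_C$ is semistable. By Faltings' theorem there is a nonzero bundle on $C$ orthogonal to $V|_C$. Its direct image $F'$ is orthogonal to $V$ and $T$, hence to $M$ and $M'$.

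Both $v(F')$ and $b'$ have rank zero, have first Chern class proportional to $\omega$, and are orthogonal to $v(V)$. So they are proportional. The torsion sheaf $F'$ lies in $\mca P((0,1])$. By Corollary \ref{easy} applied to $M'$, it is semistable of phase $\frac12$.
\end{proof}

\begin{thm}\label{exist}
Let $X$ be any projective K3 surface and $\sigma\in\Stab^\dagger(X)$. Let $M_1,\dots,M_n$ be $\sigma$-stable objects of the same phase. Then there is a simple object $F$ with $v(F)^2>0$ which is orthogonal to all $M_j$.
\end{thm}

\begin{proof}
We may assume that the phase is $1$. Since stability is open, we may also assume that $\sigma$ is normalized, that $b$ is a positive multiple of some $w\in\mca N(X)$, and that $a$ is very general in $b^\perp$. Then every semistable object of phase $\frac12$ has class in $\bb Qw$, and $\sigma$ lies on no wall for the multiples of $w$.

Fix $M=M_j$. We claim that some $\sigma$-semistable object of phase $\frac12$ is orthogonal to $M$. Apply Lemma \ref{curve} to the stability conditions near $\sigma$ in which $M$ has phase $1$. The resulting rays $\bb R_{>0}b'$ are rational, and they are dense near $b$ in $v(M)^\perp$. So a suitable direct sum $G$ of the objects $F'$ has class $u=Nw$ with $N>0$, is orthogonal to $M$, and has all $\sigma$-phases within $\frac1{20}$ of $\frac12$. Replacing $G$ by a multiple, we make $N$ as large as we wish.

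We show that $G$ deforms to a semistable object. Let $\tau$ be a very general stability condition close to $\sigma$. The stack of complexes has dimension at least $-\chi(G,G)=u^2$ at $G$. By Theorem \ref{moduli}$(1)$ it suffices to show that each unstable $\tau$-HN stratum near $G$ has smaller dimension.

Let $u_1,\dots,u_l$, with $l\ge2$, be the classes of the factors on such a stratum. Let $d_i$ be the dimension of the stack of $\tau$-semistable objects of class $u_i$. From a later factor to an earlier one there are only $\Hom^0$ and $\Hom^1$. So the stratum has dimension
\[
\sum_id_i+\sum_{i<j}\la u_i,u_j\ra=\frac12\Bigl(u^2+\sum_i(2d_i-u_i^2)\Bigr).
\]
Write $Z(u_i)=x_i+iy_i$ for the central charge of $\sigma$, and put $y=\sum y_i$. Then $\sum x_i=0$ and $u^2=y^2$. The bound on the phases gives $|x_i|\le\frac12y_i$. Hence also $|x_i|\le\frac12(y-y_i)$, and so $x_i^2\le\frac14y_i(y-y_i)$.

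There is $c>0$, independent of $N$, such that $\im Z\ge c$ on all $\tau$-stable objects with phases in this range. Thus $y_i\ge c$, and $u_i$ is at most $y_i/c$ times a primitive vector. In each of the three cases of Theorem \ref{moduli}$(2)$ we get
\[
2d_i-u_i^2\le x_i^2+y_i^2+c_1,\qquad c_1=2+c^{-2}.
\]
Therefore
\[
u^2-\sum_i(2d_i-u_i^2)\ge\sum_i\Bigl(\frac34y_i(y-y_i)-c_1\Bigr)\ge l\Bigl(\frac34c(y-c)-c_1\Bigr).
\]
This is positive for large $N$. So $G$ deforms to a $\tau$-semistable object, which is $\sigma$-semistable as $\sigma$ lies on no wall for $u$. Orthogonality is an open condition, so the claim follows.

Taking direct sums, we may use the same $N$ for all $j$. If a semistable object of phase $\frac12$ is orthogonal to $M_j$, then so is each quotient $G'$ of the same phase. Indeed $\Hom^*(G',M_j)$ lies in degrees $0$ and $1$, it vanishes in degree $0$, and $\chi(G',M_j)=0$. So orthogonality to $M_j$ depends only on the stable factors, and it defines a nonempty open subset of $M_\sigma(Nw)$. This space is irreducible. Hence these open subsets meet each other and the stable locus, and any point of the intersection gives $F$.
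\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication $(c)\Rightarrow(b)$ is trivial. For $(b)\Rightarrow(a)$, shift the stable factors of $E$ to a common phase and apply Theorem \ref{exist}. Under $(*)$, Theorem \ref{aligned} gives $(a)\Rightarrow(b)$, and Theorem \ref{simple} gives $(a)\Rightarrow(c)$ for simple $E$.
\end{proof}

\end{document}
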